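\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle_T}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The Dynamical Ionization Bound]{A Short Proof of the Dynamical Ionization Bound for Hartree Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-dependent Hartree equation for an atom of nuclear charge $Z$. Lenzmann and Lewin proved that, on average over long times, a fixed ball contains at most $4Z$ electrons, and at most $2Z$ if the solution is radial. We give a simpler proof, which yields $2Z$ for every solution of finite energy, together with the accompanying bound on the local kinetic energy. The repulsion term in the virial identity is written as a weighted integral of the squared electric field, and is then bounded by Gauss's law and the Cauchy--Schwarz inequality. No estimate on a two-body kernel is needed, and radial solutions require no separate treatment.
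\end{abstract}

\maketitle

\section{Introduction and Main Result}

\emph{If a nucleus is surrounded by too many electrons, how many of them will stay?} For ground states this is the classical ionization problem. Lieb~\cite{Lieb}, extending an argument of Benguria~\cite{Benguria}, showed that a nucleus of charge $Z$ binds fewer than $2Z+1$ electrons. Later developments are surveyed in~\cite{Nam}, and a bound $Z+C$ for strictly bound fermions is announced in the recent preprint~\cite{OpenAI}. The present paper concerns the dynamical form of the question, which was introduced by Lenzmann and Lewin~\cite{LL}.

The model is the Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_t u=\Big(-\Delta-\frac{Z}{|x|}+|u|^2*\frac1{|x|}\Big)u,\qquad u(0)=u_0\in H^1(\R^3).
\end{equation}
It has a unique solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$, which conserves the number of electrons $N=\int|u|^2$ and the energy
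\[
\cE(u)=\int|\nabla u|^2-Z\int\frac{|u|^2}{|x|}+\frac12\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dx\,dy;
\]
see~\cite{CG} and~\cite[Chapters 4 and 6]{Cazenave}. This is the only fact about~\eqref{eq:Hartree} that we take from the literature. Throughout, integrals without a domain are over $\R^3$, and $\|\cdot\|$ is the $L^2$ norm.

For stationary states, the Benguria--Lieb argument gives $N<2Z$. A general solution can have any mass, but the excess is expected to leave every bounded region. Lenzmann and Lewin~\cite[Thm.~1]{LL} proved that the long-time average of the mass in a ball is at most $4Z$, and at most $2Z$ for radial data. Chen and Siedentop~\cite{CS} carried their method over to the Thomas--Fermi and Vlasov dynamics, again with the bound $4Z$. The optimal constant for~\eqref{eq:Hartree} is conjectured to be about $1.21$, see~\cite[Conj.~10]{Nam}, but we know of no later improvement on the constant $4$ and of no other proof.

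To state the result, we define the local mass and the local kinetic energy by
\[
M_R(t):=\int\frac{|u(t,x)|^2}{1+|x|^2/R^2}\,dx,\qquad
K_R(t):=\int\frac{|\nabla u(t,x)|^2}{(1+|x|/R)^2}\,dx,
\]
and we write $\av{F}:=T^{-1}\int_0^TF(t)\,dt$.

\begin{theorem}[Dynamical ionization bound]\label{thm:main}
Let $Z>0$ and let $u$ solve~\eqref{eq:Hartree} with any $u_0\in H^1(\R^3)$. For all $R,T>0$,
\begin{align}
\av{M_R}&\leq 2Z+\frac3R+\frac{2\sqrt{KN}\,R^2}{ZT},\label{eq:mass}\\
\av{K_R}&\leq\Big(\frac{Z^2}4+\frac{2Z}R\Big)\av{M_R}+\frac{2R\sqrt{KN}}{T},\label{eq:kinetic}
\end{align}
where
\begin{equation}\label{eq:K}
K:=\sup_{t\geq0}\|\nabla u(t)\|^2\leq Z^2N+2\|\nabla u_0\|^2+N^{3/2}\|\nabla u_0\|.
\end{equation}
Consequently, for every $L>0$,
\begin{equation}\label{eq:limsup}
\limsup_{T\to\infty}\Big\langle\int_{|x|\leq L}|u|^2\Big\rangle_T\leq 2Z,\qquad
\limsup_{T\to\infty}\Big\langle\int_{|x|\leq L}|\nabla u|^2\Big\rangle_T\leq\frac{Z^3}2.
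\end{equation}
If $u_0$ is radial, then so is $u(t)$ for all $t$.
\end{theorem}

Theorem~\ref{thm:main} contains both the general and the radial case of~\cite[Thm.~1]{LL}. For non-radial data, that theorem has $4Z$ and $Z^3$ in place of $2Z$ and $Z^3/2$. Its version of~\eqref{eq:kinetic} also has an additional term $3Z/R^2$ in the parenthesis. In its version of~\eqref{eq:K}, the factor $\|u_0\|^3=N^{3/2}$ obtained in the proof is misprinted as $N^3$; see Remark~\ref{rmk:misprint} below.

\subsection*{Strategy of the Proof}
Let $r=|x|$, $\rho=|u|^2$ and $W=\rho*|x|^{-1}$. The idea of~\cite{LL} is to use a virial identity of Morawetz type~\cite{Morawetz} for the vector field $|x|x$. The kinetic term is then non-negative, the nucleus contributes $-2ZN$, and the repulsion contributes
\[
-2\int r^2\rho\,\partial_rW=\iint\frac{(|x|x-|y|y)\cdot(x-y)}{|x-y|^3}\,\rho(x)\rho(y)\,dx\,dy.
\]
In~\cite[Lemmas 3 and 4]{LL}, this kernel and its truncated version are minimized over the angle between $x$ and $y$, and for radial solutions they are integrated over spheres. The minimum of the kernel above is $1/2$ and its spherical mean is $1$, which explains the two constants $4Z$ and $2Z$.

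We do not look at the kernel at all. Inserting $4\pi\rho=-\Delta W$ and integrating by parts gives, for smooth $\rho$ of compact support,
\[
-2\int r^2\rho\,\partial_rW=N^2+\frac1{2\pi}\int r\,|\nabla^\perp W|^2,
\]
where $\nabla^\perp$ is the angular part of the gradient. Thus a lack of symmetry can only increase the repulsion. We will not use this formula itself, but a truncated version which is just as easy (Lemma~\ref{lem:repulsion}). The integration by parts behind it is the classical identity of Rellich and Pohozaev~\cite{Rellich,Pohozaev}; in physical terms, the force density is the divergence of Maxwell's stress tensor. The same identity also yields the kinetic term. So we apply a single formula twice, once to $W$ and once to $u$.

The new ingredient is this treatment of the repulsion. The two multipliers, the completion of the square in Step~2, and the plan of Steps~3 and~4 are due to Lenzmann and Lewin. All of these are worked out below, directly for $H^1$ solutions. We do not address the Hartree--Fock and many-body extensions of~\cite{LL}. There the pair density is not of the form $\rho(x)\rho(y)$, and the pointwise kernel bound remains useful.

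\section{Estimating the Coulomb Repulsion}

We write $\omega=x/r$, $\partial_r=\omega\cdot\nabla$ and $\nabla^\perp=\nabla-\omega\partial_r$. We use the two weights
\[
h(r)=\frac1{1+r^2},\qquad w(r)=\frac1{1+r},
\]
and $\phi$ always denotes one of the two multipliers
\[
\phi=1-h=r^2h\qquad\text{or}\qquad\phi=1-w=rw.
\]
In both cases $0\leq\phi\leq1$, and the vector field $X:=\phi\,\omega$ and its divergence $\Div X=\phi'+2\phi/r$ are bounded and Lipschitz on $\R^3$.

\begin{lemma}[Rellich's identity]\label{lem:Rellich}
If $\nabla v\in H^1(\R^3)$, then
\begin{equation}\label{eq:Rellich}
2\Re\int\phi\,\partial_rv\,\Delta\bar v=\int\Big(\frac{2\phi}r-\phi'\Big)|\partial_rv|^2+\int\phi'\,|\nabla^\perp v|^2.
\end{equation}
\end{lemma}

\begin{proof}
The field $Y=2\Re\big((X\cdot\nabla v)\nabla\bar v\big)-X|\nabla v|^2$ belongs to $W^{1,1}(\R^3)$, so the integral of
\[
\Div Y=2\Re\big((X\cdot\nabla v)\Delta\bar v\big)+2\Re\sum_{j,k}\partial_jX_k\,\partial_kv\,\partial_j\bar v-(\Div X)|\nabla v|^2
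\]
vanishes. The matrix $(\partial_jX_k)$ acts as $\phi'$ along $\omega$ and as $\phi/r$ on $\omega^\perp$. Hence the sum over $j,k$ equals $\phi'|\partial_rv|^2+(\phi/r)|\nabla^\perp v|^2$, and~\eqref{eq:Rellich} follows.
\end{proof}

\begin{lemma}[Lower bound on the repulsion]\label{lem:repulsion}
Let $0\leq\rho\in L^1\cap L^2(\R^3)$, $W=\rho*|x|^{-1}$ and $P_\phi:=-2\int\phi\,\rho\,\partial_rW$. Then
\[
P_{1-w}\geq0\qquad\text{and}\qquad P_{1-h}\geq\Big(\int h\rho\Big)^2.
\]
\end{lemma}

\begin{proof}
Since $\hat\rho\in L^2\cap L^\infty$, we have $\nabla W\in H^1$. As $\Delta W=-4\pi\rho$ and $\phi'\geq0$, Lemma~\ref{lem:Rellich} gives
\[
4\pi P_\phi\geq\int\Big(\frac{2\phi}r-\phi'\Big)(\partial_rW)^2.
\]
For $\phi=1-w$, the weight on the right is $2w-w^2\geq0$. For $\phi=1-h$, it is $2r^3h^2=r^2\phi'$. In that case Gauss's law, tested against $h\in H^1(\R^3)$, reads
\[
4\pi\int h\rho=\int\nabla h\cdot\nabla W=-\int\phi'\,\partial_rW.
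\]
Since $\int\phi'r^{-2}\,dx=4\pi\int_0^\infty\phi'(r)\,dr=4\pi$, the Cauchy--Schwarz inequality yields
\[
\Big(4\pi\int h\rho\Big)^2\leq4\pi\int r^2\phi'\,(\partial_rW)^2\leq(4\pi)^2P_\phi.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It suffices to prove~\eqref{eq:mass} and~\eqref{eq:kinetic} for $R=1$. Indeed, $R^2u(R^2t,Rx)$ solves~\eqref{eq:Hartree} with charge $RZ$, and the estimates for this solution, with radius $1$ and time $T/R^2$, are those for $u$ with radius $R$ and time $T$. The quantities $N,M_R$ get multiplied by $R$, and $K,K_R$ by $R^3$.

We set $\rho=|u|^2$, $W=\rho*|x|^{-1}$ and $V=-Z/r+W$. By Hardy's inequality $\|v/|\cdot-y|\,\|\leq2\|\nabla v\|$, the functions $W(t)$ and $\nabla W(t)$ are bounded and $Vu\in C(\R;L^2)$. We will repeatedly use that
\begin{equation}\label{eq:parts}
\int Y\cdot\nabla|v|^2=-\int(\Div Y)|v|^2\qquad\text{for }v\in H^1(\R^3),
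\end{equation}
whenever $Y\in L^\infty\cap W^{1,1}_{\rm loc}$ and $|\Div Y|\leq C(1+r^{-2})$. This holds for $v\in C_c^\infty$ and extends by density, again by Hardy's inequality.

\subsection*{Step 1. The Virial Identity}
Let $I(v):=2\Im\int\phi\,\bar v\,\partial_rv$, so that
\begin{equation}\label{eq:I}
|I(u(t))|\leq2\sqrt{KN}\qquad\text{for }t\geq0.
\end{equation}
We claim that
\begin{equation}\label{eq:virial}
\frac{d}{dt}I(u)=Q(u)-2Z\int\frac{\phi}{r^2}\,\rho+P_\phi,
\end{equation}
where $Q$ is the continuous quadratic form on $H^1$ given by
\[
Q(v):=4\int\phi'|\partial_rv|^2+4\int\frac\phi r|\nabla^\perp v|^2-\int\Big(\phi'''+\frac{4\phi''}r\Big)|v|^2.
\]

The operator $D:=2\phi\,\partial_r+\Div X$ is antisymmetric and bounded from $H^1$ to $L^2$, and $I(v)=-i\int\bar v\,Dv$. For $v\in H^2$ we have
\[
-2\Re\int\Delta\bar v\,Dv=-4\Re\int\phi\,\partial_rv\,\Delta\bar v+2\int(\Div X)|\nabla v|^2+\int\nabla\Div X\cdot\nabla|v|^2=Q(v),
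\]
by~\eqref{eq:Rellich}, \eqref{eq:parts} and $\Delta\Div X=r^{-1}(r\phi'+2\phi)''=\phi'''+4\phi''/r$. Let a subscript $\epsilon$ denote mollification in $x$. Then $u_\epsilon\in C^1(\R;H^2)$ solves $i\partial_tu_\epsilon=-\Delta u_\epsilon+(Vu)_\epsilon$, and therefore
\[
\frac d{dt}I(u_\epsilon)=2\Re\int\overline{i\partial_tu_\epsilon}\,Du_\epsilon=Q(u_\epsilon)+2\Re\int\overline{(Vu)_\epsilon}\,Du_\epsilon.
\]
We integrate in time and let $\epsilon\to0$. Since $u\in C(\R;H^1)$ and $Vu\in C(\R;L^2)$, dominated convergence gives the same identity without $\epsilon$. Finally, by~\eqref{eq:parts} with $Y=VX$,
\[
2\Re\int V\bar u\,Du=2\int V\big(X\cdot\nabla\rho+\rho\Div X\big)=-2\int\phi\,\rho\,\partial_rV.
\]
As $\partial_rV=Z/r^2+\partial_rW$, this proves~\eqref{eq:virial}.

\subsection*{Step 2. The Local Mass}
Take $\phi=1-h=r^2h$. By~\eqref{eq:parts} with $Y=\phi'\omega/r$,
\[
0\leq\int\phi'\Big|\partial_ru+\frac ur\Big|^2=\int\phi'|\partial_ru|^2-\int\frac{\phi''}r\,\rho,
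\]
so that $Q(u)\geq-\int\phi'''\rho$. Since $2rh\leq1$, we have
\[
\phi'''=24r(r^2-1)h^4\leq3h\,(2rh)^3\leq3h.
\]
Set $c=2Z+3$. Then~\eqref{eq:virial} and Lemma~\ref{lem:repulsion} give
\begin{equation}\label{eq:monotone}
\frac d{dt}I(u)\geq M_1^2-cM_1\geq c\,(M_1-c).
\end{equation}
Averaging over $[0,T]$ and using~\eqref{eq:I}, we get $\av{M_1}\leq c+4\sqrt{KN}/(cT)$. This implies~\eqref{eq:mass}, because $c\geq2Z$.

\subsection*{Step 3. The Local Kinetic Energy}
Now take $\phi=1-w=rw$. Here
\[
\frac\phi r=w\geq w^2=\phi',\qquad\phi'''+\frac{4\phi''}r=6w^4-\frac{8w^3}r\leq0,
\]
so that $Q(u)\geq4K_1$. For the attraction we use
\[
\frac{2\phi}{r^2}=\frac{2w}r=\Div(w^2\omega)+2w^2+2w^3,\qquad w^3\leq w^2\leq h.
\]
Together with~\eqref{eq:parts}, this gives
\[
2Z\int\frac\phi{r^2}\,\rho\leq2Z\int w^2|u|\,|\nabla u|+4ZM_1\leq2K_1+\Big(\frac{Z^2}2+4Z\Big)M_1.
\]
Since $P_\phi\geq0$ by Lemma~\ref{lem:repulsion}, we conclude from~\eqref{eq:virial} that
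\[
\frac d{dt}I(u)\geq2K_1-\Big(\frac{Z^2}2+4Z\Big)M_1.
\]
Averaging over $[0,T]$ and using~\eqref{eq:I} proves~\eqref{eq:kinetic}.

\subsection*{Step 4. The Bound on $K$ and the Limit $T\to\infty$}
Formula~\eqref{eq:parts} with $Y=\omega$, applied to translates of $v$, gives $\int|v(x)|^2|x-y|^{-1}dx\leq\|v\|\,\|\nabla v\|$ for every $y$. By the conservation laws, $k=\|\nabla u(t)\|$ therefore satisfies
\[
\frac{k^2}2-\frac{Z^2N}2\leq k^2-Z\sqrt N\,k\leq\cE(u(t))=\cE(u_0)\leq\|\nabla u_0\|^2+\frac12N^{3/2}\|\nabla u_0\|,
\]
which is~\eqref{eq:K}. In particular $K$ is finite.

The two integrals over $\{|x|\leq L\}$ in~\eqref{eq:limsup} are at most $(1+L^2/R^2)M_R$ and $(1+L/R)^2K_R$, respectively. So~\eqref{eq:limsup} follows from~\eqref{eq:mass} and~\eqref{eq:kinetic} by letting first $T\to\infty$ and then $R\to\infty$. Radial symmetry is preserved because~\eqref{eq:Hartree} is invariant under rotations and its solution is unique. The proof of Theorem~\ref{thm:main} is complete.\qed

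\begin{remark}[The exponent in~\eqref{eq:K}]\label{rmk:misprint}
For $N\geq1$, the bound~\eqref{eq:K} implies the one printed in~\cite[Thm.~1]{LL}, which has $N^3$ in place of $N^{3/2}$. The printed bound cannot hold for all data. If it did, applying it to $R^2u(R^2t,Rx)$ and letting $R\to0$ would give $K\leq Z^2N+2\|\nabla u_0\|^2$ for every solution. Take $Z=1$ and $u_0=\sqrt N\psi$, with a fixed normalized $\psi\in H^1$ and $N$ large. Then $K=O(N)$ and $|M_1'|=|2\Im\int h'\,\bar u\,\partial_ru|=O(N)$. Hence $M_1\geq aN$ on $[0,\tau]$, with $a,\tau>0$ independent of $N$. Integrating the first inequality in~\eqref{eq:monotone} over $[0,\tau]$ would then give $N^2=O(N)$, a contradiction.
\end{remark}

\end{document}
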